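\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Short proofs of Teleman's theorems on families of bundles]
{Short proofs of Teleman's theorems on families of holomorphic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

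\begin{abstract}
Teleman proved that stability and semistability of bundles on a Gauduchon
manifold are Zariski open conditions if the degree is topological or the
parameter manifold is compact. He deduced that the Petersson-Weil form extends
across the non-stable locus, and then that a generically stable family on a
K\"ahler manifold is degenerate if its parameter space is a non-K\"ahlerian
surface. We prove these three theorems in full, without the two heaviest parts
of the original argument. One curvature inequality for line subsheaves replaces
Douady spaces, relative Quot spaces and Bishop's compactness theorem.
A truncation and Fatou's lemma replace Siu's decomposition and the
Demailly--Boucksom regularization of currents.
\end{abstract}

\maketitle
\tableofcontents

\section{Summary of results}

A family of stable bundles on a compact K\"ahler manifold induces a closed
semipositive $(1,1)$-form on its parameter space, the Petersson-Weil form.
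This restricts the compact manifolds which can parameterize such a family.
In applications, however, some members of the family are usually not stable,
and one has to ask:

\medskip
\noindent{\bf Q:} {\it What does the non-stable locus look like, and do the
restrictions persist when it is non-empty?}
\medskip

Teleman \cite[Theorems 1.3--1.5]{Te} answered this question by a chain of three
theorems, each resting on the preceding one. We prove the whole chain.

Throughout, $(Y,g)$ is a compact connected Gauduchon manifold of dimension $n$,
so its fundamental form $\omega$ satisfies $\ddb\omega^{n-1}=0$. We fix a
connected complex manifold $X$ and a holomorphic bundle $\cE$ of rank $r$ on
$X\times Y$. We write $\cE_x$ for its restriction to $\{x\}\times Y$, and
$X^\st\subset X^\sst\subset X$ for the sets where $\cE_x$ is slope stable,
respectively slope semistable.

\begin{thry}\label{open}
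The set $X^\st$ is open in the classical topology. Moreover $X^\st$ and $X^\sst$
are Zariski open in each of the following cases:
\begin{enumerate}
\item[(a)] $\deg_g$ vanishes on $\Pic^0(Y)$;
\item[(b)] $X$ is compact.
\end{enumerate}
\end{thry}

\begin{thry}\label{extension}
If $g$ is K\"ahler and $X^\st\neq\emptyset$, then the Petersson-Weil form on
$X^\st$ is the restriction of a canonical closed positive current on $X$.
\end{thry}

\begin{thry}\label{degenerate}
Assume that $g$ is K\"ahler, that $X$ is a compact surface with odd first Betti
number, and that $X^\st\ne\emptyset$. Let $f:X^\st\to\cM^\st$ be the classifying
map to the moduli space of stable bundles on $Y$.
\begin{enumerate}
\item The differential of $f$ has rank at most $1$ everywhere. Thus $f$ is
constant or of generic rank $1$.
\item If $f$ is not constant, then $X$ has infinitely many irreducible compact
curves, and its algebraic dimension $a(X)$ is positive.
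\end{enumerate}
\end{thry}

Most of the work in \cite{Te} goes into two steps, and these are the steps we
change.

\begin{enumerate}
\item {\it Compactness of the destabilizing data.} In \cite[\S2]{Te} a Quot space
is identified with a Douady space of divisors in a projective bundle. A Hermitian
metric is then constructed on this bundle to turn degrees into volumes, and
compactness of the set of divisors of bounded volume is applied, in a relative
version. Toma's more general boundedness theorems \cite{To1}, \cite{To2} also
pass through volumes of projectivizations and Bishop's theorem.

We stay in $\Pic(Y)$. Curvature bounds the degree of a line subsheaf from above
with respect to {\it every} positive $\ddb$-closed $(n-1,n-1)$-form. Since
$\omega^{n-1}$ is interior to the cone of these forms, a lower bound on $\deg_g$
bounds all the degrees on both sides. This forces relative compactness in
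$\Pic(Y)$, even when $\Pic^0(Y)$ is not compact. The closest precedent is the
finiteness theorem of Greb, Kebekus and Peternell \cite[\S2]{GKP} for numerical
classes of subsheaves on a projective variety, which uses the interior of the
movable cone.

\item {\it The self-intersection inequality.} In \cite[\S\S4--5]{Te} this step
uses Siu's decomposition, products of singular currents, Lelong numbers, and
Demailly's regularization theorem with Boucksom's refinement. The related nefness
results of Boucksom \cite{Bo} and Chiose--Toma \cite{CT} also rest on Demailly's
regularization.

We truncate the potential and apply Fatou's lemma. In dimension two the error
term is linear in the current, so Stokes' theorem computes it. Truncation is a
standard device of pluripotential theory, see \cite{BEGZ}. The closest statement
is the mass formula of Andersson, B{\l}ocki and Wulcan \cite[Theorem 1.2]{ABW},
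which concerns potentials with analytic singularities in a K\"ahler class.
\end{enumerate}

The overall plan remains Teleman's. We also keep three of his ideas: testing
stability in exterior powers (which he traces to L\"ubke), the maximum principle
in case (b), and the sign of Donaldson's functional. In particular Section
\ref{PW} is a condensed form of his argument, and the saving for Theorem
\ref{extension} lies in its main input, Theorem \ref{open}. (See \cite{BS} for a
version of Theorem \ref{extension} allowing degenerations to coherent sheaves.)
No statement of \cite{Te} is assumed.

Besides linear elliptic theory, the existence of Gauduchon metrics and basic
facts on coherent sheaves and analytic sets, we use the following classical
results.

\begin{enumerate}
\item[(F1)] The image of an analytic set under a proper holomorphic map is
analytic (Remmert; \cite[Ch.~II, \S8]{De}).
\item[(F2)] A stable bundle on a compact K\"ahler manifold has a
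Hermitian-Einstein metric, unique up to a constant factor \cite{Do}, \cite{UY}.
In a family of stable bundles these metrics can be chosen smoothly in the
parameter, and the classifying map is holomorphic with the Kodaira-Spencer map as
its differential \cite{Ko}, \cite{LT}, \cite{ST}. These facts underlie the
statements of Theorems \ref{extension} and \ref{degenerate}.
\item[(F3)] Let $A\subsetneq X$ be analytic. A plurisubharmonic function on
$X\setminus A$ which is locally bounded above near $A$ has a unique
plurisubharmonic extension \cite[Ch.~I, \S5]{De}. If $T$ is a closed positive
current on $X$, so is $\mathbf 1_{X\setminus A}T$ (Skoda--El Mir;
\cite[Ch.~III, \S2]{De}).
\item[(F4)] A compact surface with $b_1$ odd has $b^+=2p_g$. A compact surface of
algebraic dimension $0$ has finitely many irreducible curves
\cite[Ch.~IV]{BHPV}.
\end{enumerate}
Of these, Theorem \ref{open} needs only (F1).

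\section{Zariski openness through the Picard group}

\subsection{A compactness theorem}

The components of the complex Lie group $\Pic(Y)$ are the non-empty fibers of
$c_1:\Pic(Y)\to H^2(Y,\Z)$. The identity component is
$$\Pic^0(Y)=H^{0,1}(Y)/H^1(Y,2\pi i\Z).$$
Here a $\dbar$-closed $(0,1)$-form $\alpha$ corresponds to the trivial smooth line
bundle with the operator $\dbar+\alpha$. We call this holomorphic bundle
$\cL_\alpha$. Its Chern form for the constant metric is
$$\gamma_\alpha=\frac{i}{2\pi}\,d(\alpha-\bar\alpha).$$

Let $B$ be the space of smooth real $(n-1,n-1)$-forms $\beta$ with $\ddb\beta=0$.
For $\beta\in B$ the number
$$\deg_\beta\cL:=\int_Y c_1(\cL,h)\wedge\beta$$
is independent of the metric $h$, additive in $\cL$ and linear in $\beta$. For
$\beta=\omega^{n-1}$ it is $\deg_g\cL$. The next lemma is a variant of the
familiar fact that a line bundle with vanishing Bott-Chern class is unitary flat.

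\begin{lm}\label{pic}
If each $\deg_\beta$, $\beta\in B$, is bounded on a subset $\Sigma\subset\Pic(Y)$,
then $\Sigma$ is relatively compact.
\end{lm}

\begin{proof}
The $(n-1,n-1)$-part of a closed real $(2n-2)$-form belongs to $B$. By Poincar\'e
duality $c_1(\Sigma)$ is bounded in $H^2(Y,\R)$, hence finite in $H^2(Y,\Z)$.
Treating one component at a time and translating, we may assume
$\Sigma\subset\Pic^0(Y)$.

The maps $[\alpha]\mapsto\deg_\beta\cL_\alpha$ are $\R$-linear forms on the finite
dimensional space $H^{0,1}(Y)$. Let $N$ be their common kernel. The preimage of
$\Sigma$ in $H^{0,1}(Y)$ is bounded modulo $N$. It therefore suffices to show that
$N$ lies in the image of $H^1(Y,i\R)$, because the torus
$H^1(Y,i\R)/H^1(Y,2\pi i\Z)$ is compact.

Consider the mutually adjoint elliptic operators on real functions
$$Pw=i\ddb w\wedge\omega^{n-1},\qquad P^*v=i\ddb(v\,\omega^{n-1}).$$
They have index $0$, and $\ker P=\R$ by the maximum principle. As $P^*1=0$, also
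$\ker P^*=\R$. So the image of each consists of all real $2n$-forms with integral
zero.

Let $[\alpha]\in N$. Since
$\gamma_{\alpha+\dbar w}=\gamma_\alpha+\frac i\pi\ddb w$, we can choose the
representative $\alpha$ so that $\gamma_\alpha\wedge\omega^{n-1}=0$. Given {\it any}
real $(n-1,n-1)$-form $\beta$, solve $P^*v=i\ddb\beta$. Then
$\beta-v\omega^{n-1}\in B$, so
$$\int_Y\gamma_\alpha\wedge\beta=\int_Y\gamma_\alpha\wedge(\beta-v\omega^{n-1})=0 .$$
Hence $\gamma_\alpha=0$, and $\alpha$ is the $(0,1)$-part of the closed imaginary
form $\alpha-\bar\alpha$.
\end{proof}

\begin{pr}\label{compact}
Let $\cV$ be a holomorphic bundle on $X\times Y$, let $X_0\subset X$ be compact,
and let $d\in\R$. The line bundles $\cL$ such that $\deg_g\cL\ge d$ and
$\Hom(\cL,\cV_x)\ne0$ for some $x\in X_0$ form a relatively compact subset of
$\Pic(Y)$.
\end{pr}

\begin{proof}
Fix a metric on $\cV$, and a constant $C$ such that
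$\frac1{2\pi}\langle iF_{\cV_x}e,e\rangle\le C|e|^2\omega$ for all $x\in X_0$ and
all vectors $e$ of $\cV_x$. Let $\varphi\neq0$ be a holomorphic section of
$\cL^\vee\otimes\cV_x$, and let $h$ be any metric on $\cL$. The Chern connection
$\nabla$ of $\cL^\vee\otimes\cV_x$ and its curvature $F$ satisfy
$$i\ddb|\varphi|^2=i\langle\nabla\varphi,\nabla\varphi\rangle
-\langle iF\varphi,\varphi\rangle,\qquad
i\partial|\varphi|^2\wedge\dbar|\varphi|^2\le
|\varphi|^2\,i\langle\nabla\varphi,\nabla\varphi\rangle .$$
For $\varepsilon>0$ these give the standard inequality
$$\frac{i}{2\pi}\ddb\log(|\varphi|^2+\varepsilon)\ \ge\
\frac{|\varphi|^2}{|\varphi|^2+\varepsilon}\,\bigl(c_1(\cL,h)-C\omega\bigr).$$
Multiply by a positive form $\beta\in B$ and integrate. The left side gives $0$,
so letting $\varepsilon\to0$ we obtain
$$\deg_\beta\cL\le C\int_Y\omega\wedge\beta .$$
Now let $\beta\in B$ be arbitrary, and choose $m>0$ such that both forms
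$\beta_\pm=m\omega^{n-1}\pm\beta$ are positive. Then
$$\pm\deg_\beta\cL=\deg_{\beta_\pm}\cL-m\deg_g\cL\le
C\int_Y\omega\wedge\beta_\pm-md .$$
This bound is independent of $\cL$, so Lemma \ref{pic} applies.
\end{proof}

\subsection{The destabilizing locus}

Let $0<s<r$. Call a section of $\cL^\vee\otimes\wedge^s\cE_x$ {\it decomposable}
if each of its values has the form $\ell\otimes e_1\wedge\dots\wedge e_s$, that is,
satisfies the homogeneous Pl\"ucker equations. Let $Z_s\subset X\times\Pic(Y)$ be
the set of pairs $(x,\cL)$ for which there is a non-zero decomposable holomorphic
section. On $X\times\Pic(Y)$ put
$$\delta_s(x,\cL):=\deg_g\cL-\frac sr\deg_g\cE_x .$$

\begin{lm}\label{plucker}
The bundle $\cE_x$ is stable (semistable) if and only if, for every $s$, one has
$\delta_s<0$ (respectively $\delta_s\le0$) at all points of $Z_s$ over $x$.
\end{lm}

\begin{proof}
A subsheaf $\cF\subset\cE_x$ of rank $s$ induces a non-zero morphism
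$\det\cF\to\wedge^s\cE_x$, which is decomposable generically and hence everywhere.
Thus $(x,\det\cF)\in Z_s$, and the condition is sufficient.

Conversely, let $\varphi:\cL\to\wedge^s\cE_x$ be non-zero and decomposable. The
kernel $\cF\subset\cE_x$ of $e\mapsto e\wedge\varphi$ has rank $s$ and torsion-free
quotient, so it is a subbundle outside an analytic set of codimension at least
$2$. There $\varphi$ takes values in $\det\cF$. By Hartogs' theorem we get a
non-zero morphism $\cL\to\det\cF$ on $Y$. Hence $\deg_g\cL\le\deg_g\cF$, and the
condition is necessary.
\end{proof}

The following lemma is proved by Kuranishi's finite dimensional reduction.

\begin{lm}\label{analytic}
The set $Z_s$ is closed and analytic in $X\times\Pic(Y)$. The function $\delta_s$
is pluriharmonic, and it is locally constant in case {\rm(a)}.
\end{lm}

\begin{proof}
We work near an arbitrary point $t_0=(x_0,\cL_0)$ of $X\times\Pic(Y)$. Choose a
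neighborhood $U$ of $x_0$ and a finite open cover $(Y_j)$ of $Y$ such that $\cE$ is
trivial on each $U\times Y_j$. On these sets there are holomorphic isomorphisms
$p_Y^*\cE_{x_0}\to\cE$ equal to the identity for $x=x_0$. Gluing them by a partition
of unity on $Y$ and shrinking $U$, we obtain smooth isomorphisms
$\cE_{x_0}\to\cE_x$ which are holomorphic in $x$. They transform the Dolbeault
operator of $\cE_x$ into
\begin{equation}\label{model}
\dbar_{\cE_{x_0}}+a_x,\qquad a_x\text{ holomorphic in }x,\quad a_{x_0}=0 .
\end{equation}
The points near $t_0$ are $t=(x,\cL_0\otimes\cL_\alpha)$, where $\alpha$ is a small
$\dbar$-harmonic $(0,1)$-form. We have
$$\delta_s(t)=\delta_s(t_0)+\deg_g\cL_{\alpha-\frac sr\tr a_x}.$$
Since $\deg_g\cL_\alpha$ is $\R$-linear in $\alpha$, this proves the assertions on
$\delta_s$.

The bundle $\cL^\vee\otimes\wedge^s\cE_x$ is now the fixed bundle
$\cW=\cL_0^\vee\otimes\wedge^s\cE_{x_0}$ with an operator $\dbar+b_t$, where $b_t$ is
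holomorphic in $t$ and $b_{t_0}=0$. This identification preserves
decomposability. On sections of $\cW$, Hodge theory gives $\id=\Pi+Q\dbar$, where
$\Pi$ is the projection onto $H^0(\cW)$ and $Q$ is $\dbar^*$ followed by the Green
operator. Fix a Sobolev space $L^2_k\subset C^1$ of sections. For $t$ near $t_0$ the
operator $\id+Qb_t$ is invertible on it, and
$$\varphi_{t,v}:=(\id+Qb_t)^{-1}v,\qquad v\in H^0(\cW),$$
is holomorphic in $t$, and linear and injective in $v$. Every solution of
$(\dbar+b_t)\varphi=0$ has this form, because
$(\id+Qb_t)\varphi=\varphi-Q\dbar\varphi=\Pi\varphi$.

So, near $t_0$, the set $Z_s$ is the projection of the set of pairs $(t,[v])$, with
$[v]\in\mathbb P(H^0(\cW))$, for which $(\dbar+b_t)\varphi_{t,v}=0$ and
$\varphi_{t,v}$ is decomposable. Evaluated at the points of $Y$, these conditions
are holomorphic equations in $(t,v)$, homogeneous in $v$. They define an analytic
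set, whose projection is analytic by (F1).
\end{proof}

\begin{proof}[Proof (of Theorem \ref{open})]
Let $p:X\times\Pic(Y)\to X$ be the projection. By Lemma \ref{plucker},
\begin{equation}\label{loci}
X\setminus X^\st=\bigcup_{0<s<r} p\bigl(Z_s\cap\{\delta_s\ge0\}\bigr),\qquad
X\setminus X^\sst=\bigcup_{0<s<r} p\bigl(Z_s\cap\{\delta_s>0\}\bigr).
\end{equation}
For every $d\in\R$ the set $Z_s\cap\{\delta_s\ge d\}$ is closed, by Lemma
\ref{analytic}. It is proper over $X$ by Proposition \ref{compact} for
$\cV=\wedge^s\cE$, since $\deg_g\cE_x$ is bounded on compact subsets of $X$. Hence
$X^\st$ is open.

In case (a), $\delta_s$ is constant on each connected component of $Z_s$. The same
holds in case (b). Indeed, the sets $Z_s\cap\{\delta_s\ge d\}$ are then compact, so
the pluriharmonic function $\delta_s$ attains a maximum on each component, and the
maximum principle on analytic sets applies. In both cases, therefore, the subsets
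of $Z_s$ appearing in (\ref{loci}) are unions of connected components. They are
closed, analytic and proper over $X$, so their images are analytic by (F1).
\end{proof}

\section{A potential for the Petersson-Weil form}\label{PW}

From now on $g$ is K\"ahler and $X^\st\neq\emptyset$. Case (a) of Theorem
\ref{open} shows that $A:=X\setminus X^\st$ is a proper analytic subset of $X$.

For a form $\psi$ on $X\times Y$, let $I(\psi)$ be the integral of
$\psi\wedge\omega^{n-1}/(n-1)!$ along the fibers $\{x\}\times Y$. The operator $I$
commutes with $\partial$ and $\dbar$. For a metric $K$ on $\cE$ put
$$G_K:=iF_K-c\,\omega\,\id,\qquad \theta_K:=-\tfrac12 I\bigl(\tr(G_K\wedge G_K)\bigr),$$
where $c$ is the topological constant for which $I(\tr G_K)=0$. Then $\theta_K$ is
a smooth closed real $(1,1)$-form on $X$.

By (F2) there is a smooth metric $H$ on $\cE|_{X^\st\times Y}$ which is fiberwise
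Hermitian-Einstein. This means that $G_H\wedge\omega^{n-1}$ restricts to zero on
each fiber. In local coordinates on $X^\st$, the Petersson-Weil form is
$$pw=i\sum_{j,k}\langle\eta_j,\eta_k\rangle\,dx_j\wedge d\bar x_k .$$
Here $\eta_j\in A^{0,1}(\End\cE_x)$ is the harmonic representative of the
Kodaira-Spencer class of $\partial/\partial x_j$, and
$\langle\eta,\eta'\rangle=-iI(\tr(\eta\wedge\eta'^*))$ is the $L^2$-product. We
first recall the fiber integral formula of Schumacher and Toma \cite{ST}.

\begin{lm}\label{fiber}
On $X^\st$ one has $pw=\theta_H$.
\end{lm}

\begin{proof}
Split $F_H$ into a part $F^X$ along $X$, a part $F^Y$ along $Y$, and a mixed part
$\sum_j(dx_j\wedge\zeta_j-d\bar x_j\wedge\zeta_j^*)$, where the $\zeta_j$ are
$(0,1)$-forms along $Y$. In the model (\ref{model}), write the covariant derivative
in the direction $\partial/\partial x_j$ as $\nabla_j=\partial/\partial x_j+\xi_j$.
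Then $\zeta_j=\partial a_x/\partial x_j-\dbar_{\cE_x}\xi_j$, so $\zeta_j$ represents
the Kodaira-Spencer class. On each fiber, the Bianchi identity and the
Hermitian-Einstein equation give
$$\partial_H\zeta_j\wedge\omega^{n-1}=\nabla_j(F^Y\wedge\omega^{n-1})=0 .$$
By the K\"ahler identities $\dbar^*\zeta_j=0$, so $\zeta_j=\eta_j$.

In $\theta_H$, the product of the parts of $G_H$ along $X$ and along $Y$ contributes
nothing, again by the Hermitian-Einstein equation. The square of the mixed part
contributes $\sum_{j,k} I(\tr(\eta_j\wedge\eta_k^*))\,dx_j\wedge d\bar x_k=pw$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{extension})]
Fix a metric $K$ on all of $\cE$. Over $X^\st$ write $H=Ke^\sigma$, and set
$$H_\tau:=Ke^{\tau\sigma},\qquad m_\tau:=I\bigl(\tr(\sigma G_{H_\tau})\bigr),\qquad
u:=\int_0^1m_\tau\,d\tau\in C^\infty(X^\st,\R).$$
We have $\frac{d}{d\tau}G_{H_\tau}=i\dbar\partial_{H_\tau}\sigma$. The Bianchi
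identity and integration by parts on the fibers give, respectively,
$$\frac d{d\tau}\theta_{H_\tau}=i\ddb m_\tau,\qquad
\frac d{d\tau}m_\tau(x)=\|\dbar_{\cE_x}\sigma\|^2_{H_\tau}\ge0 .$$
The Hermitian-Einstein equation gives $m_1=0$, so $m_\tau\le0$ for $\tau\le1$.
With Lemma \ref{fiber} we get
$$pw=\theta_K+i\ddb u,\qquad u\le0\qquad\text{on }X^\st .$$
If $\phi$ is a smooth local potential of $\theta_K$, then $\phi+u$ is
plurisubharmonic outside $A$ and bounded above by $\phi$. By (F3) it extends
plurisubharmonically across $A$. Thus $u\in L^1_{\rm loc}(X)$, and
$T:=\theta_K+i\ddb u$ is a closed positive current on $X$ extending $pw$.

It remains to see that $T$ involves no choice. Rescaling $H$ by a function of $x$
does not change $u$, because $I(\tr G_{H_\tau})=0$. Next, $u$ is by definition
Donaldson's functional $M(K,H)$, evaluated on each fiber, and
$M(K,H)=M(K,K')+M(K',H)$ for any other metric $K'$ (\cite{Do},
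\cite[Ch.~VI, \S3]{Ko}). The function $M(K,K')$ is smooth on all of $X$, and the
computation above gives $\theta_{K'}=\theta_K+i\ddb M(K,K')$. So $K$ and $K'$ yield
the same current.
\end{proof}

\begin{re}
With $G_K$ and $\sigma$ replaced by their trace-free parts, the same proof extends
the projective Petersson-Weil form $pw_0$ of \cite[\S3]{Te}.
\end{re}

\section{Families parameterized by a surface with odd first Betti number}

\begin{proof}[Proof (of Theorem \ref{degenerate})]
(1) Let $T$ be the current just constructed. By (F3),
$R:=\mathbf 1_{X\setminus A}T$ is closed and positive. It equals $pw$ on $X^\st$
and has no mass on $A$. Proposition \ref{self} in the appendix gives
$$0\le\int_{X^\st}pw\wedge pw\le[R]^2 .$$
The real parts of the holomorphic $2$-forms span a positive definite subspace of
$H^2(X,\R)$ of dimension $2p_g$, and $[R]$ is orthogonal to it by type. Since
$b^+=2p_g$ by (F4), we have $[R]^2\le0$. Hence $pw\wedge pw=0$ at every point of
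$X^\st$. The Gram matrix $(\langle\eta_j,\eta_k\rangle)$ is therefore singular, so
$df$ has rank at most $1$. As $X^\st$ is connected, either $f$ is constant or $df$
has rank $1$ outside a proper analytic subset of $X^\st$.

(2) In the second case the constant rank theorem gives an open set
$U\subset X^\st$ such that the fibers of $f|_U$ are infinitely many smooth connected
curves. For $x_0\in U$ the set
$$\{x\in X\mid \Hom(\cE_{x_0},\cE_x)\ne0\}$$
is analytic in $X$, by the semicontinuity theorem. A non-zero morphism between
stable bundles of equal rank and degree is an isomorphism, so this set meets
$X^\st$ exactly in $f^{-1}(f(x_0))$. Its irreducible component through $x_0$ is thus
a compact curve, and different values $f(x_0)$ give different curves. By (F4),
$a(X)\ge1$.
\end{proof}

\section{Appendix. Self-intersection by truncation}

\begin{pr}\label{self}
Let $X$ be a compact connected complex surface and $A\subsetneq X$ an analytic
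subset. Let $R$ be a closed positive $(1,1)$-current on $X$ which is smooth on
$X\setminus A$ and has no mass on $A$. Then
$$\int_{X\setminus A}R\wedge R\le[R]^2 .$$
\end{pr}

\begin{proof}
Gluing local potentials by a partition of unity, write $R=\theta+i\ddb v$. Here
$\theta$ is a smooth closed $(1,1)$-form, and $v$ is bounded above and smooth on
$X\setminus A$.

Choose a smooth function $\rho$ on $X\setminus A$ which tends to $-\infty$ along $A$
and such that $i\ddb\rho$ is bounded below by a smooth form on $X$. For instance,
take $\log|s_D|^2$, where $s_D$ is a section of a Hermitian line bundle defining the
union $D$ of the curves in $A$, and add a cut-off of $\log|z|^2$ in a chart centered
at each isolated point of $A$. Let $\kappa$ be a Gauduchon form on $X$, so that
$\ddb\kappa=0$. After multiplying it by a large constant we have
$\theta\ge-\kappa$ on $X$ and $i\ddb\rho\ge-\kappa$ on $X\setminus A$.

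Let $\chi:\R\to\R$ be smooth and convex, constant for $t\le-1$ and equal to $t$ for
$t\ge0$. Then $0\le\chi'\le1$. For $k\geq1$ put
$$v_k:=\chi\Bigl(v+\frac\rho k+k\Bigr),\qquad R_k:=\theta+i\ddb v_k .$$
The function $v_k$ is constant near $A$, so it extends smoothly to $X$. Convexity of
$\chi$ gives
$$R_k\ \ge\ (1-\chi')\,\theta+\chi'R+\frac{\chi'}k\,i\ddb\rho\ \ge\ -\kappa$$
on $X\setminus A$, so $(R_k+\kappa)^2\ge0$. Near a given point of $X\setminus A$ we
have $R_k=R+\frac1ki\ddb\rho$ for large $k$, so $R_k\to R$ pointwise on
$X\setminus A$. Fatou's lemma and Stokes' theorem now give
\begin{equation}\label{fatou}
\int_{X\setminus A}(R+\kappa)^2\le\liminf_{k\to\infty}\int_X(R_k+\kappa)^2
=\int_X(\theta+\kappa)^2 .
\end{equation}
Since $R$ has no mass on $A$ and $\ddb\kappa=0$,
$$\int_{X\setminus A}R\wedge\kappa=\langle R,\kappa\rangle=\int_X\theta\wedge\kappa .$$
When we expand the squares in (\ref{fatou}), all terms containing $\kappa$
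therefore cancel. What remains is
$\int_{X\setminus A}R\wedge R\le\int_X\theta\wedge\theta=[R]^2$.
\end{proof}

\begin{re}
The inequality in the appendix of \cite{Te} also covers currents which are nowhere
smooth, and it records their Lelong numbers. Proposition \ref{self} does not recover
these refinements, and Theorems \ref{open}--\ref{degenerate} do not need them.
\end{re}

\end{document}
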